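\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fidi}{\stackrel{f.d.d.}{\longrightarrow}}

\begin{document}

\title{A classification of the limit laws for functionals of\\ stable moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the scaling limit of the partial sums of $f(Y_r)$, where $Y$ is a symmetric $\beta$-stable moving average whose kernel decays like $t^{-\gamma}$ and $f$ is any non-constant function with $\E[f(Y_0)^2]<\infty$. For each $\beta\in(0,2)$ and all but at most six values of $\gamma$, we find the exact normalisation and a non-degenerate limit. This is the stable counterpart of the theorems of Breuer--Major and Dobrushin--Major--Taqqu. In contrast to the Gaussian case the list of limits is finite: it consists of six families. Three of them are new in this context, namely a renormalised square of fractional stable noise and two stable L\'evy processes whose indices differ from the known index $\gamma\beta$. As a consequence we obtain the best rate of convergence that any such statistic can achieve. In particular, the boundary for the existence of a $\sqrt n$-central limit theorem lies at $\gamma\beta=3/2$.
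\end{abstract}

\section{Introduction}

For a stationary Gaussian sequence with power-law correlations, the fluctuations of every square integrable function of the sequence are known. The Hermite rank of the function determines the normalisation, and the limit is a Brownian motion \cite{BM} or a member of the infinite hierarchy of Hermite processes \cite{DM,Taq}. Much of the statistical theory of long memory processes rests on this classification.

In this paper we study the same question for the stable moving average
\begin{equation}\label{Y}
Y_r=\int_{-\infty}^r h(r-s)\,dL_s,\qquad r\in\Z,
\end{equation}
where $L$ is a symmetric $\beta$-stable L\'evy process, $0<\beta<2$, and $h(t)\sim t^{-\gamma}$ as $t\to\infty$ for some $\gamma>1/\beta$. The main examples are the increments of linear fractional stable motion and the fractional ARIMA sequences with stable innovations. We consider the statistics
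\[
S_n(t)=\sum_{r=1}^{[nt]}\big(f(Y_r)-\E[f(Y_0)]\big).
\]
Their behaviour is described through the function $\Phi(x)=\E[f(x+Y_0)]-\E[f(Y_0)]$ and the \emph{Appell rank} $m^\star=\inf\{m\ge1:\Phi^{(m)}(0)\ne0\}$.

Three limits are known, under various conditions on $f$. For $\gamma\beta>2$ there is a central limit theorem \cite{Hsi,PT,PTA}; see also \cite{StS} for recent results on power functions. For $\gamma\beta<2$ and discrete moving averages, Koul and Surgailis \cite{KS} found a $\beta$-stable limit when $\gamma<1$, and Surgailis \cite{Sur02} and Honda \cite{Hon} found a $\gamma\beta$-stable limit when $\gamma>1$. High frequency observations of continuous time models were treated in \cite{BLP} for power variations. Basse-O'Connor, Heinrich and Podolskij \cite{BHP} extended this to general $f$, obtained all three limits, and left part of the case $m^\star=1$ open. Liu, Xiong and Xu \cite{LXX} treat discrete moving averages with innovations in a general domain of attraction, including the case $\gamma\le1$, $m^\star\ge2$, and Xiong, Xu and Yu \cite{XXY} treat the lines $\gamma=1$ and $\gamma\beta=2$.

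These results do not amount to a classification. The L\'evy measure of the $\gamma\beta$-stable limit depends on $f$ only through the two numbers
\begin{equation}\label{kappa}
\kappa_\pm=\int_0^\infty\Phi(\pm u^{-\gamma})\,du .
\end{equation}
When both vanish the limit is zero, and to our knowledge neither the order of $S_n$ nor its limit law has been determined. In the Gaussian theory the corresponding step, beyond the first coefficient, is the one that produces the Hermite processes and the Breuer--Major theorem. The problem of a complete characterisation was pointed out by Surgailis \cite{Sur04} for a related model with finite variance.

The aim of this work is to give the classification for \eqref{Y}. It turns out that there is no infinite hierarchy. When $\kappa_+=\kappa_-=0$, three new limits appear, and the Gaussian and fractional stable limits reappear outside their known ranges. A rigidity argument then shows that no further cancellation is possible for a non-constant $f$. Hence multiple stable integrals of order three or more do not occur, however large the Appell rank is, and there is a lower bound on the size of $S_n$ that holds for all $f$.

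Section~\ref{sec2} contains the assumptions, the main results and examples. Section~\ref{sec3} reduces $S_n$ to its first two Poisson chaoses, and Section~\ref{sec4} proves limit theorems for these. The main theorem is proved in Section~\ref{sec5}. Two analytic lemmas are deferred to Section~\ref{sec6}.

\section{The setting and main results}\label{sec2}

Multiplicative constants in $L$ and $h$ can be absorbed into $f$. We therefore let $L$ have L\'evy measure $\nu(dx)=|x|^{-1-\beta}dx$, and define $\rho_L$ by $\E[e^{i\theta L_1}]=e^{-|\rho_L\theta|^\beta}$. The jump times and jump sizes of $L$ are denoted by $z_i=(s_i,x_i)$. We put
\[
a=\gamma\beta>1,\qquad b=2a-1,\qquad \delta=\gamma-1/\beta>0,
\]
and note that $2\gamma>1$. Throughout, $h\in L^\beta(\R)$ vanishes on $(-\infty,0]$, and $f$ is measurable and not almost everywhere constant. We work under either of two assumptions.

\medskip\noindent
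\textbf{Assumption (A):} \emph{$\E[f(Y_0)^2]<\infty$, the kernel $h$ is $C^3$ near infinity, and $\frac{d^j}{dt^j}(t^\gamma h(t)-1)=O(t^{-1-j})$ as $t\to\infty$ for $j=0,1,2,3$.}

\medskip\noindent
\textbf{Assumption (A$'$):} \emph{$f$ is bounded, $t^\gamma h(t)=1+O(1/t)$ as $t\to\infty$, and $a+\beta>\min(b,2)$.}

\medskip
Assumption (A) covers the $k$th order increments of linear fractional stable motion. Their kernel is a multiple of $\sum_j(-1)^j\binom kj(t-j)_+^\alpha$, with $\alpha\in(-1/\beta,k-1/\beta)$ not an integer, and $\gamma=k-\alpha$. By self-similarity this includes the high frequency statistics of \cite{BHP} for that process. Assumption (A$'$) allows step functions $h$, and thus discrete moving averages. Its last condition holds whenever $\delta<1$ or $\beta>1/2$.

The function $\Phi$ is smooth, and the integrals \eqref{kappa} converge absolutely if $a<2$ and $m^\star\gamma>1$; see Lemma~\ref{smooth} and \eqref{holder}. We call $f$ \emph{balanced} if
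\[
a<2,\qquad m^\star\gamma>1,\qquad \kappa_+=\kappa_-=0 .
\]

\subsection{The limit processes}

The processes below are shown to be well defined, in the ranges where they are used, in Section~\ref{sec4}. A power of $y_+$ is understood to be zero for $y\le0$. Let
\[
k_{q,t}(s)=\frac{(t-s)_+^{1-q\gamma}-(-s)_+^{1-q\gamma}}{1-q\gamma},\qquad
k_t(s,s')=\int_0^t(u-s)_+^{-\gamma}(u-s')_+^{-\gamma}\,du .
\]
For $\delta<1$ and $\gamma\neq1$, $X_t=\int k_{1,t}\,dL$ is a linear fractional stable motion. For $b<\beta$ we set
\[
Q_t=\sum_{i\ne j}x_ix_j\,k_t(s_i,s_j)+\sum_i x_i^2\,k_{2,t}(s_i).
\]
The first term is a double stable integral (cf.\ \cite{SS}). Formally $Q_t=\int_0^t\dot X_u^2\,du$, with the divergent diagonal integrals replaced by their finite parts.

For a function $G$ of $m=1$ or $m=2$ variables we set, respectively,
\[
K_G(x)=\int_0^\infty G(xu^{-\gamma})\,du,\qquad
K_G(x,y,w)=\int_0^\infty G\big(xu^{-\gamma},y(u+w)^{-\gamma}\big)\,du .
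\]
Let $Z^G$ be the centred pure jump L\'evy process whose L\'evy measure is the image under $K_G$ of $\nu(dx)$, respectively of $\nu(dx)\nu(dy)\1_{\{w>0\}}dw$. By scaling, this measure gives to the set $\pm(v,\infty)$ the mass
\begin{equation}\label{tails}
\frac{v^{-a}}{\beta}\sum_{x\in\{-1,1\}}\big(\pm K_G(x)\big)_+^a,\qquad\text{respectively}\qquad
\frac{v^{-b}}{b}\iint\big(\pm K_G(x,y,1)\big)_+^b\,\nu(dx)\nu(dy).
\end{equation}
Thus $Z^G$ is $a$-stable for $m=1$ and $b$-stable for $m=2$. We will take $G=\Phi$ and
\[
G(u,v)=\Phi_2(u,v):=\Phi(u+v)-\Phi(u)-\Phi(v).
\]

Finally, for $b<\beta$ let $c=a/(1-\delta)$, and for a function $\varphi$ put
\begin{equation}\label{psi}
\psi_y(v)=\int_0^\infty\varphi(yu^{-\gamma})(u-v)_+^{-\gamma}\,du,\qquad \Lambda_\pm=\|\psi_{\pm1}\|_{L^\beta(\R)} .
\end{equation}
We denote by $M^\varphi$ the symmetric $c$-stable L\'evy process with
\[
-\log\E[e^{i\theta M^\varphi_1}]=\beta^{-1}\Gamma(1-c/\beta)\,(\Lambda_+^c+\Lambda_-^c)\,|\rho_L\theta|^c .
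\]

\subsection{Weak limit theorems}

In the following table $W$ is a standard Brownian motion and $\sigma$ is given by \eqref{sigma}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccl}
\hline
row & exponent & admissible & limit\\
\hline
(i) & $1/2$ & always & $\sigma W$\\
(ii) & $1-\delta$ & if $m^\star=1$ & $\Phi'(0)X$\\
(iii) & $1/a$ & if $f$ is not balanced & $Z^{\Phi}$\\
(iv) & $1-2\delta$ & if $m^\star=2$ & $\frac12\Phi''(0)Q$\\
(v) & $(1-\delta)/a$ & always & $M^{\Phi'}$\\
(vi) & $1/(2a-1)$ & always & $Z^{\Phi_2}$\\
\hline
\end{tabular}
\end{center}

\begin{theo}\label{main}
Suppose that (A) or (A$'$) holds. Let $\lambda$ be the largest admissible exponent, and assume that it occurs in only one admissible row. This is the case for every $f$ if
\begin{equation}\label{noncrit}
a\notin\Big\{\beta,\ \frac{1+\beta}2,\ \beta+\frac12,\ 1+\frac\beta2,\ \frac32,\ 2\Big\}.
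\end{equation}
Then the finite dimensional distributions of $n^{-\lambda}S_n$ converge to those of the process in that row. The value of this process at $t=1$ is not almost surely constant.
\end{theo}

The exponents are compared by means of the identities
\begin{equation}\label{compare}
\begin{gathered}
\frac1a=1-\frac\delta\gamma,\qquad \frac1b=1-\frac{2\beta\delta}{b},\qquad
\frac{1-\delta}a-(1-3\delta)=\frac{\delta(2-\beta+3\beta\delta)}a>0,\\
(1-2\delta)-\frac{1-\delta}a=\frac{\delta(\beta-b)}a,\qquad
\frac{1-\delta}a-\frac1b=\frac{\delta(\beta-b)}{ab}.
\end{gathered}
\end{equation}
They give the following cases, from which the assertion about \eqref{noncrit} can be read off.
\begin{itemize}
\item Let $f$ be not balanced. If $a>2$ we are in row (i). If $m^\star=1$ and $\gamma<1$ we are in row (ii). If $a<2$ and $m^\star\gamma>1$ we are in row (iii). These are the three known regimes.
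\item Let $f$ be balanced and $b<\beta$. Then $\gamma<1$, so $m^\star\ge2$. We are in row (iv) if $m^\star=2$, and in row (v) if $3\le m^\star\le\infty$.
\item Let $f$ be balanced and $b>\beta$. If $m^\star=1$ and $a<\min(\beta+\frac12,1+\frac\beta2)$ we are in row (ii). Otherwise, apart from ties, we are in row (vi) for $a<3/2$ and in row (i) for $a>3/2$.
\end{itemize}

\begin{remark}\label{examples}
All six limits occur for linear combinations of values of the empirical characteristic function. Let $\rho_0$ be the scale parameter of $Y_0$, let $u_j>0$ be distinct, and let
\[
f(x)=\sum_j w_j\,e^{(\rho_0u_j)^\beta}\cos(u_jx),\qquad\text{so that}\qquad \Phi(x)=\sum_jw_j(\cos(u_jx)-1).
\]
For $a<2$ this function is balanced if and only if $\sum_jw_ju_j^{1/\gamma}=0$. Moreover $\Phi''(0)=-\sum_jw_ju_j^2$. Two frequencies therefore give a balanced $f$ with $m^\star=2$, and three give a balanced $f$ with $m^\star\ge4$. A single sine has $m^\star=1$, and for $\gamma>1$ two sines give a balanced $f$ with $m^\star=1$.
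\end{remark}

Rows (i), (v) and (vi) are always admissible, and for the function with three frequencies no other row is. This gives the optimal rate.

\begin{cor}
Suppose that $h$ satisfies (A) and that \eqref{noncrit} holds. The smallest exponent $\lambda$ attained by a non-constant $f$ with $\E[f(Y_0)^2]<\infty$ is
\[
\max\Big\{\frac12,\ \frac1{2a-1},\ \frac{1-\delta}a\Big\}.
\]
If $a>3/2$, there is a bounded smooth $f$ for which $n^{-1/2}S_n(1)$ has a non-degenerate normal limit. If $a<3/2$, the sequence $n^{-1/2}S_n(1)$ is not tight for any non-constant $f$ with $\E[f(Y_0)^2]<\infty$.
\end{cor}

\begin{remark}
(i) For $k$th order increments, the central limit theorem of \cite{BHP} requires $0<\alpha<k-2/\beta$, which excludes $k=1$. With a suitable $f$, depending on the parameters, the range extends to $\alpha<k-3/(2\beta)$. For $\beta>3/2$ this includes first order increments with $\alpha>0$.

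(ii) Theorem~\ref{main} does not treat ties between exponents, where logarithmic factors can appear (cf.\ \cite{XXY}), nor convergence in path space. The kernel is fixed, so the triangular arrays that arise in \cite{BHP} from processes which are not self-similar are not included.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{main}}

A jump of size $\pm T^\gamma$ displaces $Y$ by an amount of order one during $T$ steps, and adds about $\kappa_\pm T$ to the sum. Such jumps occur at rate $T^{-a}$, which explains the exponent $1/a$. For balanced $f$ the effect of an isolated jump cancels over time. The cancellation can be disturbed in three ways.
\begin{itemize}
\item A second jump of similar size arrives within time $T$. This happens at rate $T^{1-2a}$ and leads to row (vi).
\item The remaining noise has an average of order $T^{-\delta}$ over the $T$ steps. For the largest jumps, where $T=n^{1/a}$, this leaves a term of order $T^{1-\delta}$ and leads to row (v).
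\item The sample begins or ends while the effect of a jump is still present. This gives row (ii) for $\gamma>1$, and the diagonal part of $Q$.
\end{itemize}
All three effects lie in the first two Poisson chaoses. We bound the higher chaoses in $L^p$ for a suitable $p\le2$, by a martingale expansion in the spirit of Ho and Hsing \cite{HH}. An $L^2$ bound for the remainder after the first order term, in which the value $a=3/2$ already appears, is given in \cite[Proposition~3.1]{LXX}. Two more ingredients are needed. Lemma~\ref{lattice} shows that the cancellation survives when the integral \eqref{kappa} is replaced by a sum over the observation times. Lemma~\ref{rigid} shows that the second chaos cannot cancel.

\section{Preliminaries}\label{sec3}

The constant $C$ does not depend on $n$ and may vary between occurrences. We take $t\in[0,1]$, since another time horizon only changes the constants. We write $\|\cdot\|_{L^p}$ for the norm of a random variable and $\|G\|_p$ for the norm of $G$ in $L^p(\nu^m)$. Such functions $G$ are set to zero when one of their arguments is zero. We have
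\begin{equation}\label{scaling}
\int|G(y_1x_1,\dots,y_mx_m)|^p\,\nu^m(dx)=|y_1\cdots y_m|^\beta\|G\|_p^p .
\end{equation}
For $m=1$ and $1\le p_1<a<p_2$, H\"older's inequality on $(0,1]$ and on $(1,\infty)$ gives
\begin{equation}\label{holder}
\int_0^\infty|G(\pm u^{-\gamma})|\,du=\frac1\gamma\int_0^\infty|G(\pm y)|\,y^{\beta(1-1/a)}\nu(dy)\le C(\|G\|_{p_1}+\|G\|_{p_2}).
\end{equation}
We fix an integer $t_0\ge2$ such that $\frac12\le t^\gamma h(t)\le2$ for $t\ge t_0-1$. Under (A) we also require that $\ell=\log h$ satisfies
\begin{equation}\label{ell}
-\ell'(t)\asymp t^{-1},\qquad \ell''(t)\asymp t^{-2},\qquad |\ell'''(t)|\le Ct^{-3},\qquad t\ge t_0,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. For $\bar h=h\1_{(t_0,\infty)}$ it holds that
\begin{equation}\label{dom}
0\le\bar h(\lceil u\rceil-s)\le2(u-s)_+^{-\gamma},\qquad u,s\in\R .
\end{equation}
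For $z=(s,x)$ we write $H_r(z)=xh(r-s)$ and $\bar H_r(z)=x\bar h(r-s)$.

\subsection{Smoothing}

Let $\chi(u)=u\1_{\{|u|\le1\}}$ and
\[
\Delta_uF(y)=F(y+u)-F(y),\qquad \nabla_uF=\Delta_uF-\chi(u)F',\qquad
\Phi_m(u_1,\dots,u_m)=\Delta_{u_1}\cdots\Delta_{u_m}\Phi(0).
\]
Put $\omega(y)=(1+|y|)^{-1-\beta}$ and $f^*=|f|*\omega$. Every non-degenerate symmetric $\beta$-stable density $g$ satisfies $g\asymp\omega$ and $|g^{(j)}|\le C_j\omega$ for all $j$; see e.g.\ \cite[Section~5]{BHP}. In particular $\omega*\omega\le C\omega$ and $f\in L^2(\omega)$.

\begin{lem}\label{smooth}
Let $p\in[1,2]$, let $g$ be such a density and let $f_0=f*g$.
\begin{itemize}
\item[(i)] We have $f^*\in L^2(\omega)$ and $|f_0^{(j)}(y+v)|\le C_{j,R}f^*(y)$ for $|v|\le R$. The function $\Phi$ is smooth and is not a polynomial.
\item[(ii)] If $p>\beta$, then $\Phi_m\in L^p(\nu^m)$ and $\iint|\Delta_{u_1}\cdots\Delta_{u_m}f_0(y)|^p\,\omega(y)\,dy\,\nu^m(du)<\infty$.
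\item[(iii)] The functions $\nabla_u\Phi(0)$ and $\nabla_u\Phi'(0)$ belong to $L^p(\nu)$, and $\nabla_u\nabla_v\Phi(0)$ belongs to $L^p(\nu^2)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Jensen's inequality gives $\int(f^*)^2\omega\le C\int f^2\,(\omega*\omega)<\infty$. The bound on the derivatives follows from $|g^{(j)}(y+v)|\le C_{j,R}\,\omega(y)$. If $g$ is the density of $Y_0$, then $\Phi=f_0-f_0(0)$, so $\Phi$ is smooth and lies in $L^2(\omega)$.

Since $\beta<2$, the only polynomials in $L^2(\omega)$ are the constants. If $\Phi$ were a polynomial, then $f*g$ would therefore be constant. Every Schwartz function $\phi$ with $\hat\phi\in C_c^\infty(\R\setminus\{0\})$ can be written as $g*\phi_1$ with $\phi_1$ of the same kind, and hence $\int f\phi=\int(f*g)\phi_1=0$. The Fourier transform of $f$ would be supported at the origin. Thus $f$ would be a polynomial, hence a constant, which is excluded.

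(ii) Let $\mathcal I=\{i:|u_i|>1\}$. We expand the differences with $i\in\mathcal I$ and apply the mean value theorem to the others. By (i),
\[
|\Delta_{u_1}\cdots\Delta_{u_m}f_0(y)|\le C\prod_{i\notin\mathcal I}|u_i|\ \sum_{\mathcal I'\subset\mathcal I}f^*\Big(y+\sum_{i\in\mathcal I'}u_i\Big).
\]
Both claims follow, because $\int_{|u|\le1}|u|^p\nu(du)<\infty$, $\nu(du)\le C\omega(u)du$ on $\{|u|>1\}$, and $\omega*\omega\le C\omega$.

(iii) With $\nabla$ in place of $\Delta$ the same bound holds with $u_i^2$ in place of $|u_i|$, also for $f_0'$, and $2p>\beta$.
\end{proof}

\subsection{Poisson integrals}

Let $N$ be the jump measure of $L$. It has intensity $\mu(dz)=ds\,\nu(dx)$, which is invariant under the maps $(s,x)\mapsto(s_0+Ts,T^{1/\beta}x)$. Let $\tilde N=N-\mu$, let $\F_s$ be generated by the jumps up to time $s$, and let $P_j=\E[\,\cdot\,|\F_j]-\E[\,\cdot\,|\F_{j-1}]$. We use the iterated integrals
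\[
J_m(K)=\int_{s_1>\dots>s_m}K(z_1,\dots,z_m)\,\tilde N(dz_m)\cdots\tilde N(dz_1),
\]
where $K$ may be random if it is predictable in the earliest time $s_m$. The projection $P_j$ restricts $s_1$ to $(j-1,j]$. Applying the Burkholder--Davis--Gundy inequality $m$ times gives
\begin{equation}\label{BDG}
\E|J_m(K)|^p\le C\int_{s_1>\dots>s_m}\E|K|^p\,d\mu^m,\qquad 1\le p\le2 .
\end{equation}

Given the values $(s_i,|x_i|)$, the signs of the jumps are independent and symmetric. Suppose that $K$ is deterministic and odd in each jump variable. Then the compensators vanish, and $J_1(K)$ and $J_2(K)$ are the Rademacher series $\sum_iK(z_i)$ and $\sum_{s_i>s_j}K(z_i,z_j)$. Their conditional second moments are the corresponding sums of $K^2$. This yields the following principle.

\medskip\noindent
\textbf{(DC)} \emph{If odd kernels satisfy $K_n\to K$ a.e.\ and $|K_n|\le\bar K$, where the sum of $\bar K^2$ over the jumps (or pairs of jumps) is almost surely finite, then their series converge in probability to the series of $K$.}

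\medskip\noindent
To verify the summability we use that, for $w\in L^\beta(\R)$ and $q>\beta$,
\begin{equation}\label{jumpsum}
\sum_i|x_iw(s_i)|^q\stackrel d=\|w\|_{L^\beta(\R)}^q\sum_{0<s_i\le1}|x_i|^q<\infty .
\end{equation}

Let $D_z$ denote the change in a functional caused by adding the atom $z$ to $N$. The Clark--Ocone formula \cite{LP} states that $F=\E[F]+\int\E[D_zF|\F_{s-}]\,\tilde N(dz)$ for every square integrable functional $F$ of $N$. Since $D_zf(Y_r)=\Delta_{H_r(z)}f(Y_r)$, applying the formula $m$ times gives the orthogonal decomposition
\begin{equation}\label{chaos}
f(Y_r)-\E[f(Y_0)]=\sum_{l=1}^{m-1}J_l\big(\Phi_l(H_r(z_1),\dots,H_r(z_l))\big)+R^m_r,
\end{equation}
where
\[
R_r^m=J_m\Big(\E\big[\Delta_{H_r(z_1)}\cdots\Delta_{H_r(z_m)}f(Y_r)\,\big|\,\F_{s_m-}\big]\Big).
\]
We call $r-s_1$ the \emph{lag}. For a function $G$ of $m$ variables we set
\[
U_n^G(t)=\sum_{r=1}^{[nt]}J_m\big(G(\bar H_r(z_1),\dots,\bar H_r(z_m))\big),\qquad a_m=1+m(a-1),
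\]
so that $a_1=a$ and $a_2=b$.

\begin{lem}\label{block}
Let $p\in[1,2]$ and let $j\ge t_0$ be an integer.
\begin{itemize}
\item[(i)] The part of $U_n^G(t)$ with lag in $[j,j+1)$ has $L^p$-norm at most $C\|G\|_p\,n^{1/p}j^{-a_m/p}$. This remains true if the integrands are multiplied by deterministic indicator functions.
\item[(ii)] If $p>\beta$, then $\|P_{r-j}R_r^m\|_{L^p}\le Cj^{-a_m/p}$.
\item[(iii)] With $e_m=\max\{1/2,\,1/a_m,\,1-m\delta\}$ we have, for every $\eps>0$,
\begin{equation}\label{reduction}
S_n(t)=\sum_{l=1}^{m-1}U_n^{\Phi_l}(t)+O_\PP(n^{e_m+\eps}).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{BDG} and \eqref{scaling}, the $p$th moment of the $r$th summand is at most
\[
C\|G\|_p^p\int_j^{j+1}h^\beta\ \Big(\int_j^\infty h^\beta\Big)^{m-1}\le C\|G\|_p^p\,j^{-a_m}.
\]
For fixed $j$ the summands are martingale differences in $r$, so the von Bahr--Esseen inequality applies.

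(ii) Write $Y_r=Y'+Y''$, where $Y''$ is the integral over $(r-t_0,r]$. Both terms are non-degenerate. Let $g$ be the density of $Y''$ and $f_0=f*g$. Conditioning first on $\F_{r-t_0}$, we see that the $p$th moment of the integrand of $P_{r-j}R_r^m$ is at most $G(H_r(z_1),\dots,H_r(z_m))^p$, where $G(u)=\|\Delta_{u_1}\cdots\Delta_{u_m}f_0(Y')\|_{L^p}$. By Lemma~\ref{smooth}(ii), $\|G\|_p<\infty$, and the computation in (i) applies.

(iii) The parts of \eqref{chaos} with lag below $t_0$ form finitely many stationary square integrable martingale difference sequences. They contribute $O_\PP(n^{1/2})$. For the rest of $\sum_rR_r^m$ we use (ii). We apply the von Bahr--Esseen inequality in $r$ for each $j\le n$, and in $j>n$ for each $r$. This bounds the $L^p$-norm by
\[
Cn^{1/p}\sum_{j\le n}j^{-a_m/p}+Cn^{1-(a_m-1)/p}.
\]
We take $p=2$ if $a_m\ge2$, $p=a_m$ if $\beta<a_m<2$, and $p$ slightly larger than $\beta$ if $a_m\le\beta$. Since $(a_m-1)/\beta=m\delta$, the claim follows.
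\end{proof}

\section{Limit theorems for the first two chaoses}\label{sec4}

The successive approximations in this section are justified by \cite[Theorem~3.2]{Bil}.

\subsection{Single jumps and pairs of jumps}

\begin{prop}\label{cluster}
Let $m\in\{1,2\}$ and $a_m<2$. Suppose that $G\in L^p(\nu^m)\cap L^2(\nu^m)$ for some $p\in[1,a_m)$. Then $n^{-1/a_m}U_n^G\fidi Z^G$.
\end{prop}

\begin{proof}
Put $T=n^{1/a_m}$.

\emph{Step 1: reduction to compact support.} Let $\eta\in(0,1]$. We sum the bound of Lemma~\ref{block}(i), with exponent $2$ for lags up to $\eta T$ and with exponent $p$ for lags beyond $T/\eta$. These two parts of $T^{-1}U_n^G(t)$ have $L^1$-norms at most
\begin{equation}\label{cut}
C\eta^{1-a_m/2}\|G\|_2\qquad\text{and}\qquad C\eta^{a_m/p-1}\|G\|_p .
\end{equation}
In particular $\|T^{-1}U_n^G(t)\|_{L^1}\le C(\|G\|_p+\|G\|_2)$. The constants in \eqref{tails} are finite and continuous with respect to the same norm. For $m=1$ this follows from \eqref{holder}. For $m=2$, Minkowski's inequality and \eqref{scaling} give
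\[
\|K_G(\cdot,\cdot,1)\|_b\le\|G\|_b\int_0^\infty u^{-a/b}(1+u)^{-a/b}\,du,
\]
and the integral is finite because $a<b<2a$. We may therefore assume that $G$ is continuous with compact support in $(\R\setminus\{0\})^m$.

\emph{Step 2: truncation.} A term of $U_n^G$ now vanishes unless $|x_i|\asymp(r-s_i)^\gamma$ for all $i$. We discard all jumps with $|x|T^{-\gamma}\notin[\eps,1/\eps]$. For fixed $\eta$ and small $\eps$, a discarded term either has lag outside $(\eta T,T/\eta)$, or has $m=2$ and $r-s_2\ge C^{-1}\eps^{-1/\gamma}T$. Terms of the first kind are controlled by \eqref{cut}. As in Lemma~\ref{block}(i), the $L^2$-norm of the remaining ones is at most
\[
Cn^{1/2}\sum_{j\le T/\eta}j^{-a/2}\big(\eps^{-1/\gamma}T\big)^{(1-a)/2}\le C_\eta\,\eps^{(a-1)/(2\gamma)}\,T .
\]
Thus the error vanishes as $\eps\to0$ and then $\eta\to0$. Let $\nu_\eps$ be the restriction of $\nu$ to $\{\eps\le|x|\le1/\eps\}$, and define $Z^{G,\eps}$ as $Z^G$ with $\nu_\eps$ in place of $\nu$. Since $Z^{G,\eps}\fidi Z^G$ as $\eps\to0$, it suffices to show that the truncated process converges to $Z^{G,\eps}$.

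\emph{Step 3: the limit.} Carry out the sum over $r$ inside the integral and divide by $T$. The resulting kernel is bounded. It vanishes unless $-CT\le s_1\le nt$ and $s_1-s_m\le CT$, so its support has $\mu^m$-measure $O(nT^{-a_m})=O(1)$. For $0<s_1\le nt-CT$ the kernel is a Riemann sum, and it differs by a uniform $o(1)$ from
\[
K_G(T^{-\gamma}x_1),\qquad\text{respectively}\qquad K_G\big(T^{-\gamma}x_1,T^{-\gamma}x_2,(s_1-s_2)/T\big).
\]
The other values of $s_1$ account for measure $O(T/n)\to0$. By \eqref{BDG} with $p=1$, we may replace the kernel by the displayed expression times $\1_{\{0<s_1\le nt\}}$. For $m=1$ the resulting process has exactly the law of $Z^{G,\eps}$.

Let $m=2$, and measure time in units of $T$ and jumps in units of $T^\gamma$. The retained jumps then have intensity $\theta\,ds\,\nu_\eps(dx)$ with $\theta=T^{1-a}\to0$, and $s_1$ ranges over $(0,t\theta^{-2}]$. Off the diagonal,
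\[
\tilde N\otimes\tilde N=N\otimes N-\mu\otimes\mu-\tilde N\otimes\mu-\mu\otimes\tilde N .
\]
The last two terms give single integrals with integrands $O(\theta)$ on a set of measure $O(1/\theta)$. Their variances are $O(\theta)$. The second term gives the compensator of $Z^{G,\eps}$.

The first term is the sum of $K_G$ over the pairs of jumps at distance at most $C$. Cut the time axis into blocks of length $l=\theta^{-1/4}$. The expected number of such pairs that straddle two blocks is $O(1/l)$. The expected number of blocks with three or more jumps is $O(l^2\theta)$. Both tend to zero. The $t\theta^{-2}/l+O(1)$ blocks are independent. Each contains exactly two jumps, with sizes in $dx$, $dy$ and distance in $dw$, $w\le C$, with probability $(1+o(1))\theta^2l\,\nu_\eps(dx)\nu_\eps(dy)\,dw$. By the Poisson limit theorem the sum converges to the compound Poisson part of $Z^{G,\eps}$.
\end{proof}

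\subsection{A large jump against the remaining noise}

If $b<\beta$, then \eqref{compare} shows that $1<a<c<b<\beta$ and $\gamma<1$.

\begin{prop}\label{mixed}
Let $b<\beta$, $\varphi\in L^1(\nu)\cap L^2(\nu)$ and $G=\varphi\otimes\chi+\chi\otimes\varphi$. Then $n^{-1/c}U_n^G\fidi M^\varphi$.
\end{prop}

\begin{proof}
Put $q=1/(1-\delta)$ and $T=n^{1/a}$. Then $c=aq$, $T^\gamma=n^{1/\beta}$ and $n^{1/c}=T^{1-\delta}$. Let $I(K)=J_2(K(z_1,z_2)+K(z_2,z_1))$ be the double integral off the diagonal. We have $U_n^G(t)=I(K_n)$, where
\[
K_n(z,z')=\sum_rw_r(z)\,\chi(\bar H_r(z')),\qquad w_r(z)=\varphi(\bar H_r(z))\1_{\{1\le r\le nt\}} .
\]

\emph{Step 1: moment bounds.} Since $1/q=1/\beta+1-\gamma$, the Hardy--Littlewood--Sobolev inequality states that convolution with $|u|^{-\gamma}$ is bounded from $L^q(\R)$ to $L^\beta(\R)$. Combined with the contraction principle for Rademacher series and \eqref{dom}, this gives, for real numbers $w_r$ and $1\le p<\beta$,
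\begin{equation}\label{HLS}
\Big\|J_1\Big(\sum_rw_r\chi(\bar H_r)\Big)\Big\|_{L^p}\le\Big\|\int\sum_r|w_r|\bar h(r-s)\,dL_s\Big\|_{L^p}\le C\|w\|_{\ell^q}.
\end{equation}
The bound persists if we integrate over a set that is symmetric in $x$, or halve the intensity.

Next we use a standard decoupling argument. Split $N$ by fair coin tosses into independent Poisson measures $N'$ and $N''$. Then
\[
I(K)=4\,\E\Big[\iint K(z,z')\,\tilde N''(dz')\tilde N'(dz)\,\Big|\,N\Big],\qquad K\in L^2(\mu^2),
\]
as one checks for products of indicators of disjoint sets and extends by density. We apply Jensen's inequality, then \eqref{BDG} given $N''$, and then \eqref{HLS}. This yields $\E|I(K_n)|^p\le C\int\|w(z)\|_{\ell^q}^p\,\mu(dz)$.

Suppose that we keep only the terms with $[r-s]\in\mathcal J$, for a set $\mathcal J$ of integers. For $q\le p<\beta$, Minkowski's inequality in $L^{p/q}(\mu)$ and \eqref{scaling} bound the $L^p$-norm of this part by
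\[
C\|\varphi\|_p\,n^{1/p}\Big(\sum_{j\in\mathcal J}j^{-c/p}\Big)^{1/q}.
\]
We use a fixed $p=p_2\in(c,\beta)$ for $r-s\le\eta T$, and $p=q$ for $r-s\ge T/\eta$. These two parts of $n^{-1/c}U_n^G(t)$ then have $L^1$-norms at most
\begin{equation}\label{cut2}
C\eta^{(1-c/p_2)/q}\|\varphi\|_{p_2}\qquad\text{and}\qquad C\eta^{(a-1)/q}\|\varphi\|_q .
\end{equation}
Moreover $\Lambda_\pm\le C(\|\varphi\|_q+\|\varphi\|_{p_2})$, by the Hardy--Littlewood--Sobolev inequality and \eqref{holder} applied to $|\varphi|^q$. We may therefore assume that $\varphi$ is continuous with compact support in $\R\setminus\{0\}$. Then $w_r(z)\ne0$ forces $|x|\asymp(r-s)^\gamma$. The bounds \eqref{cut2} allow an additional indicator in $z$, so with an error that vanishes as $\eps\to0$ we may restrict $z$ to
\[
A_n=[-n,n]\times\{\eps\le|x|T^{-\gamma}\le1/\eps\}.
\]
The measure $\mu(A_n)$ does not depend on $n$. For $z\in A_n$ only indices with $r-s\asymp T$ contribute.

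\emph{Step 2: separating the large jumps.} We have $\int_{A_n}|\bar H_r|\,d\mu\le Cn^{-\delta}$ for $r\le n$. Hence
\begin{equation}\label{AA}
\int_{A_n}|K_n(z,z')|\,\mu(dz')\le CTn^{-\delta}=o(T^{1-\delta}),\qquad z\in A_n,
\end{equation}
and the part with $z'\in A_n$ is negligible by \eqref{BDG}. What remains is $\int_{A_n}\Xi_n(z)\tilde N(dz)$, where the field $\Xi_n(z)=J_1(\1_{A_n^c}K_n(z,\cdot))$ is independent of the jumps in $A_n$. Since $|\int_{A_n}w_r\,d\mu|\le CT/n$, the bound \eqref{HLS} gives
\[
\Big\|\int_{A_n}\Xi_n\,d\mu\Big\|_{L^1}\le C\,\frac Tn\,n^{1/q}=CTn^{-\delta}.
\]
It thus suffices to find the limit of $T^{\delta-1}\sum_{z_i\in A_n}\Xi_n(z_i)$.

\emph{Step 3: the limit.} Write the jumps in $A_n$ as $(n\sigma_i,T^\gamma y_i)$. The points $(\sigma_i,y_i)$ form a finite Poisson process with intensity $\1_{[-1,1]}(\sigma)\,d\sigma\,\nu_\eps(dy)$, and we condition on them. For these fixed points, \eqref{AA} allows us to drop the indicator $\1_{A_n^c}$ when computing the limit law of $\Xi_n$.

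If $\sigma_i\notin[0,t]$, the $i$th term is zero for large $n$. If $\sigma_i\in(0,t)$, we substitute $z'=(n\sigma_i+Tv,T^{1/\beta}x)$, which preserves $\mu$, and write the sum over $r$ as an integral with $r=\lceil n\sigma_i+Tu\rceil$. By \eqref{dom} and dominated convergence,
\[
T^{\delta-1}K_n(z_i,z')\to x\,\psi_{y_i}(v),\qquad
T^{\delta-1}|K_n(z_i,z')|\le C|x|\int_0^C(u-v)_+^{-\gamma}du .
\]
The last integral belongs to $L^\beta(dv)$. By (DC), the $i$th term converges in law to $\int\psi_{y_i}\,dL$, and the contribution of $|v|>(n/T)^{1/2}$ tends to zero. The remaining time windows have length $o(n)$ and are eventually disjoint. Hence the limits are independent for different $i$.

By scaling, $\|\psi_y\|_{L^\beta(\R)}=|y|^{\beta/c}\Lambda_{\operatorname{sign}y}$. The limit is therefore the compound Poisson process with characteristic exponent
\[
\int\Big(1-\exp\big(-|\rho_L\theta\Lambda_{\operatorname{sign}y}|^\beta\,|y|^{\beta^2/c}\big)\Big)\nu_\eps(dy).
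\]
As $\eps\to0$ this converges to the exponent of $M^\varphi$.
\end{proof}

\subsection{Polynomial and boundary terms}

For a function $F$ we define the boundary kernel
\[
d_n^F(z)=\1_{\{s\le0\}}\sum_{r=1}^nF(\bar H_r(z))-\1_{\{0<s\le n\}}\sum_{r>n}F(\bar H_r(z)),\qquad B_n^F(t)=J_1(d^F_{[nt]}).
\]

\begin{prop}\label{poly}
\begin{itemize}
\item[(i)] If $\gamma<1$, then $n^{\delta-1}U_n^\chi\fidi X$. If $\gamma>1$ and $\delta<1$, then $n^{\delta-1}B_n^\chi\fidi X$.
\item[(ii)] If $b<\beta$, then $n^{2\delta-1}\big(2U_n^{\chi\otimes\chi}+B_n^{\chi^2}\big)\fidi Q$.
\item[(iii)] Suppose that $|F|\le C|\chi|^q$ with $q\in\{2,3\}$, or that $F=\chi$, $q=1$ and $\gamma>1$. Then $B_n^F(t)=O_\PP(n^{(1-q\delta)_++\eps})$ for all $\eps>0$.
\item[(iv)] If $F\in L^1(\nu)$ vanishes on $[-1,1]$, then $B_n^F(t)=O_\PP(1)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $F\in L^1(\nu)$. Each of the two sums in $d_n^F$ is $\mu$-integrable, with the same integral $\int F\,d\nu\cdot\sum_{r=1}^n\int_r^\infty\bar h^\beta$. The compensator therefore vanishes, and
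\begin{equation}\label{nocomp}
J_1(d_n^F)=\sum_id_n^F(z_i).
\end{equation}
For $F=\chi$ this formula holds in the sense of a Rademacher series.

(iv) The sum \eqref{nocomp} is bounded in absolute value by $V_0+V_n$, where $V_n=\sum_{s_i\le n}\sum_{r>n}|F(\bar H_r(z_i))|$. The law of $V_n$ does not depend on $n$. Since $a>1$, only finitely many jumps satisfy $C|x_i|(1+|s_i|)^{-\gamma}>1$. Thus $V_0$ has finitely many non-zero terms.

(iii) We have $|d_n^F(z)|\le C|x|^qw_n(s)$ with
\[
w_n(s)=\1_{\{s\le0\}}\min\big\{(1+|s|)^{1-q\gamma},\,n(1+|s|)^{-q\gamma}\big\}+\1_{\{0<s\le n\}}(1+n-s)^{1-q\gamma},
\]
and $(\int w_n^{\beta/q})^{q/\beta}\le Cn^{(1-q\delta)_++\eps}$. For $q\ge2$ we apply \eqref{jumpsum} to \eqref{nocomp}. For $q=1$ we apply it to the conditional second moment.

(i) and (ii). We make the substitution $(s,x)\mapsto(ns,n^{1/\beta}x)$ in all terms at once. It preserves the law of $N$, so it suffices to prove convergence in probability of each rescaled term.

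Let $q\in\{1,2\}$ with $q\gamma>1$ and $q\delta<1$; for $q=2$ the latter holds when $b<\beta$. Then the kernel of $n^{q\delta-1}B_n^{\chi^q}(t)$ converges a.e.\ to $x^qk_{q,t}(s)$ and is bounded by $C|x^qk_{q,t}(s)|$. Also $|k_{q,t}|^{1/q}\in L^\beta(\R)$. Convergence follows from \eqref{jumpsum}, using (DC) for $q=1$ and dominated convergence in \eqref{nocomp} for $q=2$.

Now let $\gamma<1$. By \eqref{dom}, the kernels of $n^{\delta-1}U_n^\chi(t)$ and $n^{2\delta-1}U_n^{\chi\otimes\chi}(t)$ converge a.e.\ to $xk_{1,t}(s)$ and $xx'k_t(s,s')$. They are bounded by constant multiples of the absolute values of these limits. To apply (DC) it remains to check that $\sum_{i\ne j}x_i^2x_j^2k_t(s_i,s_j)^2<\infty$ when $b<\beta$. We have
\[
k_t(s,s')\le C(1+|s|)^{-\gamma}(1+|s'|)^{-\gamma}+C|s-s'|^{1-2\gamma}\1_{\{|s|,|s'|\le1\}} .
\]
The first term is covered by \eqref{jumpsum}. For the second, note that $(2\gamma-1)\beta=b+1-\beta<1$, and choose $p\in(\beta,2]$ with $(2\gamma-1)p<1$. For every $R$, the sum of $|x_ix_j|^p|s_i-s_j|^{(1-2\gamma)p}$ over the pairs of jumps in $[-1,1]\times[-R,R]$ has finite mean. Since the jumps on $[-1,1]$ are almost surely bounded, the claim follows.
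\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec5}

We first decompose the first chaos of a balanced function. Put
\[
\Psi(z)=\sum_{r\in\Z}\Phi(\bar H_r(z)),\qquad \xi_j=J_1\big(\Psi\1_{\{j-1<s\le j\}}\big).
\]
By Lemma~\ref{lattice} and \eqref{BDG}, the $\xi_j$ are i.i.d., centred and in $L^p$ for some $p\in(1,2]$ with $p=2$ or $p>b$. Consequently
\begin{equation}\label{first}
U_n^\Phi(t)=\sum_{j=1}^{[nt]}\xi_j+B_n^\Phi(t),\qquad \sum_{j=1}^{[nt]}\xi_j=O_\PP(n^{1/2})+o_\PP(n^{1/b}).
\end{equation}
Taylor's formula gives $\Phi=\Phi'(0)\chi+\frac12\Phi''(0)\chi^2+O(|\chi|^3)+\Phi\1_{[-1,1]^c}$. Hence, by Proposition~\ref{poly}(iii) and (iv),
\begin{equation}\label{boundary}
B_n^\Phi=\Phi'(0)B_n^\chi+\tfrac12\Phi''(0)B_n^{\chi^2}+O_\PP(n^{(1-3\delta)_++\eps}).
\end{equation}
The first term on the right is present only if $m^\star=1$, in which case $\gamma>1$. We now go through the rows. Exponents are always compared by \eqref{compare}.

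\medskip\noindent\emph{Row (iii).} Here $a<2$, $m^\star\gamma>1$ and $(\kappa_+,\kappa_-)\ne(0,0)$. Since $e_2<1/a$, \eqref{reduction} gives $S_n=U_n^\Phi+o_\PP(n^{1/a})$. By Lemma~\ref{smooth}, $\Phi\in L^p(\nu)\cap L^2(\nu)$ for some $p\in[1,a)$. Indeed, we can take $p=1$ if $m^\star\ge2$, and any $p\in(\max(1,\beta),a)$ if $m^\star=1$. Proposition~\ref{cluster} gives the convergence. The limit is non-degenerate by \eqref{tails}.

\medskip\noindent\emph{Row (ii).} We have $e_2<1-\delta$, so again only $U_n^\Phi$ matters. If $\gamma<1$, we write $\Phi(u)=\Phi'(0)\chi(u)+\nabla_u\Phi(0)$. By Lemma~\ref{smooth}(iii) and Proposition~\ref{cluster}, the second term contributes $O_\PP(n^{1/a})=o_\PP(n^{1-\delta})$. If $\gamma\ge1$, then $1/a\ge1-\delta$, so $f$ must be balanced and $\gamma>1$. In this case \eqref{first}, \eqref{boundary} and Proposition~\ref{poly}(iii) give $U_n^\Phi=\Phi'(0)B_n^\chi+o_\PP(n^{1-\delta})$. In both cases Proposition~\ref{poly}(i) gives the non-degenerate limit $\Phi'(0)X$.

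\medskip\noindent\emph{Row (vi).} Here $f$ is balanced and $\beta<b<2$. Thus $1-2\delta<1/b$ and $e_3<1/b$. If $m^\star=1$, then also $1-\delta<1/b$ by assumption. By \eqref{reduction}, \eqref{first}, \eqref{boundary} and Proposition~\ref{poly}(iii),
\[
S_n=U_n^{\Phi_2}+o_\PP(n^{1/b}).
\]
By Lemma~\ref{smooth}(ii), Proposition~\ref{cluster} applies with any $p\in(\max(1,\beta),b)$. The limit is non-degenerate by Lemma~\ref{rigid}(ii).

\medskip\noindent\emph{Rows (iv) and (v).} Here $f$ is balanced, $b<\beta$ and $\Phi'(0)=0$. The exponents satisfy $1/2<1/b<1/c<1-2\delta$ and $e_3<1/c$. Put $\varphi(u)=\nabla_u\Phi'(0)$ and $G=\varphi\otimes\chi+\chi\otimes\varphi$. By the definition of $\nabla$,
\[
\Phi_2(u,v)=\Phi''(0)\chi(u)\chi(v)+G(u,v)+\nabla_u\nabla_v\Phi(0).
\]
The last term contributes $O_\PP(n^{1/b})$, by Lemma~\ref{smooth}(iii) and Proposition~\ref{cluster}. Together with \eqref{reduction}, \eqref{first} and \eqref{boundary} we obtain
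\[
S_n=\tfrac12\Phi''(0)\big(2U_n^{\chi\otimes\chi}+B_n^{\chi^2}\big)+U_n^G+o_\PP(n^{1/c}).
\]
By Lemma~\ref{smooth}(iii) and Proposition~\ref{mixed}, $n^{-1/c}U_n^G\fidi M^\varphi$.

If $m^\star=2$, the first term dominates and Proposition~\ref{poly}(ii) applies. The variable $Q_1$ is not constant, because its conditional variance given the values $(s_i,|x_i|)$ is positive. If $m^\star\ge3$, the first term vanishes and $\varphi=\Phi'$. The limit is non-degenerate by Lemma~\ref{rigid}(i).

\medskip\noindent\emph{Row (i).} We use Hannan's theorem \cite{Han,DMV} in the following form. Let $V_0$ be centred, square integrable and $\F_0$-measurable, and let $V_r$ be its time shifts. If $\sum_{r\ge0}\|P_0V_r\|_{L^2}<\infty$, then $n^{-1/2}\sum_{r=1}^{[nt]}V_r\fidi\sigma W_t$, where
\begin{equation}\label{sigma}
\sigma=\Big\|\sum_{r\ge0}P_0V_r\Big\|_{L^2}.
\end{equation}
If $a>2$, we take $V_r=R_r^1=f(Y_r)-\E[f(Y_0)]$. Otherwise $f$ is balanced and $b>2$, so $\xi_r\in L^2$, and we take
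\[
V_r=R_r^2+\xi_r+J_1\big(\Phi(H_r)\1_{\{r-s\le t_0\}}\big).
\]
In this case $S_n(t)=\sum_{r=1}^{[nt]}V_r+B_n^\Phi(t)$. We have $1-2\delta<1/b<1/2$, and $1-\delta<1/2$ if $m^\star=1$. Hence $B_n^\Phi=o_\PP(n^{1/2})$ by \eqref{boundary} and Proposition~\ref{poly}(iii). In both cases Hannan's condition follows from Lemma~\ref{block}(ii) with $p=2$.

Finally, in both cases the component of $\sum_rP_0V_r$ in the second chaos is
\[
J_2\Big(\1_{\{-1<s_1\le0\}}\sum_{r\ge0}\Phi_2(H_r(z_1),H_r(z_2))\Big).
\]
It is non-zero by Lemma~\ref{rigid}(iii). Therefore $\sigma>0$, and the proof is complete. \qed

\section{Auxiliary results}\label{sec6}

The first lemma controls the error made when the integral \eqref{kappa} is replaced by a sum. Under (A) the function $\Phi$ may be unbounded and oscillating, and we use the Mellin transform. For $h(t)=t^{-\gamma}$, the estimate \eqref{zeta} below is a mean square bound for the Hurwitz zeta function in its shift parameter. Such bounds go back to Koksma and Lekkerkerker \cite{KL}.

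\begin{lem}\label{lattice}
Let $f$ be balanced. There is a $p\in(1,2]$, with $p=2$ or $p>b$, such that
\[
\int_0^1\int|\Psi(s,x)|^p\,\nu(dx)\,ds<\infty .
\]
\end{lem}

\begin{proof}
The function $\Psi$ has period one in $s$. Since $\kappa_\pm=0$, we have $\int_0^\infty\Phi(xt^{-\gamma})\,dt=0$ for all $x$. Hence, for $v\in(0,1)$, $\Psi(-v,x)$ is the pointwise limit of
\[
\Psi_n(v,x)=\sum_{j=t_0}^{n-1}\Phi(xh(j+v))-\int_0^n\Phi(xt^{-\gamma})\,dt .
\]
By Fatou's lemma it suffices to bound $\Psi_n$ uniformly in $n$.

Under (A$'$) the function $\Phi$ is bounded and Lipschitz. Thus $\|\Phi(y\,\cdot)-\Phi(y'\,\cdot)\|_p^p\le C|y-y'|^\beta$ for $p>\beta$. Comparing the $j$th term with the integral over $[j,j+1]$ gives
\[
\|\Psi_n(v,\cdot)\|_p\le C\int_0^{t_0}t^{-a/p}\,dt+C\sum_{j\ge t_0}j^{-(a+\beta)/p}.
\]
This is finite for $\max(a,\beta)<p<a+\beta$. The interval contains a $p$ of the required kind, because $a<2$ and $a+\beta>\min(b,2)$.

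Under (A) we take $p=2$. On each half-line, the Mellin--Plancherel isometry turns the dilation $F\mapsto F(y\,\cdot)$ of $L^2(\nu)$ into multiplication by $y^\zeta$, where $\zeta=\beta/2+i\tau$ and $\tau\in\R$. We have $\Phi\in L^2(\nu)$, and the integral in $\Psi_n$ converges in $L^2(\nu)$ because $a<2$. It is therefore enough to prove that
\begin{equation}\label{zeta}
\sup_{n>t_0,\ \tau\in\R}\ \int_0^1\Big|\sum_{j=t_0}^{n-1}h(j+v)^\zeta-\int_0^nt^{-\gamma\zeta}\,dt\Big|^2dv<\infty .
\end{equation}
We bound the mean and the variance, with respect to $v$, of the expression inside the absolute value.

\emph{The mean} equals $\int_{t_0}^nh^\zeta-\int_0^nt^{-\gamma\zeta}$. By integration by parts and \eqref{ell}, each of the two integrals, taken up to a point $y\ge t_0$, is $O(y^{1-a/2}/|\zeta|)$. This is bounded for $y\le\max(t_0,|\zeta|^2)$, since $a>1$. Beyond that point we use $|h(t)^\zeta-t^{-\gamma\zeta}|\le C|\zeta|t^{-1-a/2}$, whose integral is $O(|\zeta|^{1-a})$.

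\emph{The variance for large $j$.} Choose an integer $n_0\ge t_0$ with $n_0\le C|\zeta|$ such that $|\zeta\ell'|\le1$ on $[n_0,\infty)$. If $n>n_0$, the $k$th Fourier coefficient of $v\mapsto\sum_{j=n_0}^{n-1}h(j+v)^\zeta$ is
\[
\int_{n_0}^ne^{\zeta\ell(t)-2\pi ikt}\,dt .
\]
For $k\ne0$ the derivative of the exponent has modulus at least $|k|$ and total variation at most one. Integration by parts shows that the coefficient is $O(1/|k|)$. By Parseval's identity the variance of this part is bounded.

\emph{The variance for small $j$.} Let $n_1=\min(n,n_0)$. We may assume $|\tau|\ge1$, since otherwise $n_1$ is bounded. Put $A_k(t)=(h(t)h(t+k))^{\beta/2}$ and $\phi_k(t)=\ell(t+k)-\ell(t)$. Then
\[
\int_0^1\Big|\sum_{j=t_0}^{n_1-1}h(j+v)^\zeta\Big|^2dv=\int_{t_0}^{n_1}h^\beta+2\operatorname{Re}\sum_{1\le k<n_1-t_0}\int_{t_0}^{n_1-k}A_k\,e^{i\tau\phi_k}\,dt .
\]
By \eqref{ell} we have $\phi_k'\asymp k/(t(t+k))$, $|\phi_k''|\le C\phi_k'/t$ and $|A_k'|\le CA_k/t$. On the range of integration this gives
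\[
|A_k/\phi_k'|+t\,|(A_k/\phi_k')'|\le C(tn_0)^{1-a/2}/k .
\]
After integration by parts, the $k$th integral is therefore $O(n_0^{2-a}/(k|\tau|))$. The sum over $k$ is $O(|\tau|^{1-a}\log(2+|\tau|))$, which is bounded. This proves \eqref{zeta}.
\end{proof}

The last lemma is the reason why the list of limits is finite.

\begin{lem}\label{rigid}
\begin{itemize}
\item[(i)] Let $a<2$, and define $\psi_x$ by \eqref{psi} with $\varphi=\Phi'-\Phi'(0)$. If $x<0<x'$, then $\psi_x$ and $\psi_{x'}$ do not both vanish almost everywhere on $(-\infty,0)$.
\item[(ii)] If $a<2$, then $K_{\Phi_2}$ does not vanish almost everywhere.
\item[(iii)] The function $\sum_{r\ge0}\Phi_2(H_r(z_1),H_r(z_2))$ does not vanish almost everywhere on the set $\{-1<s_1\le0,\ s_2<s_1\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $f^*\in L^2(\omega)$ and $a<2$, the computation in \eqref{holder} shows that $f^*(xu^{-\gamma})$ is integrable over $u\in(0,1)$. By Lemma~\ref{smooth}(i) the same holds for $\varphi(xu^{-\gamma})$. As $u\to\infty$ this function is $O(u^{-\gamma})$, and $2\gamma>1$. Hence $\psi_x(-w)$ converges absolutely for $w>0$, and Fubini's theorem gives
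\[
\psi_x(-w)=\frac1{\Gamma(\gamma)}\int_0^\infty e^{-\theta w}\theta^{\gamma-1}\int_0^\infty e^{-\theta u}\varphi(xu^{-\gamma})\,du\,d\theta .
\]
Suppose that this vanishes for almost all $w>0$. Applying the uniqueness theorem for Laplace transforms twice, we find that $\varphi=0$ on the half-line containing $x$. If this happened for both signs, $\Phi$ would be linear, contrary to Lemma~\ref{smooth}(i).

(ii) Fix $x\ne0$ and $w>0$. The derivative in $y$ of the integrand of $K_{\Phi_2}(x,y,w)$ is
\[
\Big(\Phi'\big(xu^{-\gamma}+y(u+w)^{-\gamma}\big)-\Phi'\big(y(u+w)^{-\gamma}\big)\Big)(u+w)^{-\gamma}.
\]
For $|y|\le1$ it is bounded by $C(1+f^*(xu^{-\gamma}))$ when $u\le1$, and by $Cu^{-2\gamma}$ when $u>1$. Thus $K_{\Phi_2}(x,\cdot,w)$ is $C^1$ near zero, with derivative $\psi_x(-w)$ at zero. If $K_{\Phi_2}=0$ almost everywhere, then $\psi_x(-w)=0$ for almost all $(x,w)$. This contradicts (i).

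(iii) On compact sets we have $|\Phi_2(u,v)|\le C|uv|$ and $|\partial_u\Phi_2(u,v)|\le C|v|$. Moreover $\sum_rh(r-s)^2<\infty$. The series is therefore continuous in $(x_1,x_2)$ and may be differentiated twice in $x_1$. Suppose that it vanishes almost everywhere. Taking the second derivative at $x_1=0$, we obtain for almost all $(s_1,s_2)$ that
\[
\sum_{r\ge0}h(r-s_1)^2\big(\Phi''(x_2h(r-s_2))-\Phi''(0)\big)=0\qquad\text{for all }x_2\in\R .
\]
Fix an $s_1$ for which this holds along a sequence $s_2\to-\infty$, and put $x_2=y|s_2|^\gamma$. Then $x_2h(r-s_2)\to y$ for each $r$, and $|x_2h(r-s_2)|\le2|y|$. Dominated convergence gives $\Phi''(y)=\Phi''(0)$ for all $y$. Hence $\Phi$ is a polynomial, contrary to Lemma~\ref{smooth}(i).
\end{proof}

\end{document}
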